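\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\q}{\mathbf q}
\newcommand{\dd}{\,\mathrm d}

\title[Collision in an Inviscid Compressible Fluid]{Finite-Time Collision of a Rigid Body with the Wall in an Inviscid Compressible Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a free rigid body in a container filled with an inviscid isentropic gas can hit the wall. Let $1<\gamma<2$. For every smooth axisymmetric body with a non-degenerate tip, every mass and every impact speed, we construct a classical solution without vacuum which exists until the body strikes a flat part of the wall with that speed. No shock forms before the impact. The gas under the tip is trapped, and its density blows up like the inverse of the gap. We also prove that a collision with trapped gas is impossible for $\gamma\ge2$. The main new ingredient is an approximate solution which resolves both the closing gap and the acoustic layer created by the unbounded deceleration of the body.
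\end{abstract}

\keywords{fluid-structure interaction, compressible Euler equations, collision, classical solution, density blow-up}
\maketitle

\section{Introduction}

\subsection{Mathematical description}

A rigid body of mass $M$ occupies the region $\B_t$ in a smooth bounded container $\Omega\subset\mathbb R^3$. The remainder $\F_t=\Omega\setminus\B_t$ is filled with a gas of density $\rho$, velocity $u$ and pressure $p=\rho^\gamma$, where $\gamma>1$. Let $X$, $\omega$ and $\mathcal J$ be the center of mass, the angular velocity and the inertia tensor of the body. Let $n$ be the unit normal on $\partial\F_t$ pointing into the gas. The equations are
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p=0 &&\text{in }\F_t,\\
&u\cdot n=0&&\text{on }\partial\Omega,\\
&u\cdot n=\bigl(X'+\omega\times(x-X)\bigr)\cdot n&&\text{on }\partial\B_t,\\
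&MX''=-\int_{\partial\B_t}pn\dd S,\qquad(\mathcal J\omega)'=-\int_{\partial\B_t}(x-X)\times pn\dd S.
\end{aligned}\right.
\end{equation}

We write $x=(x',x_3)$, $u=(u',u_3)$ and $\nabla'=\nabla_{x'}$. The position $\B$ of the body at the moment of contact is assumed to satisfy the following two conditions.
\begin{enumerate}[(G1)]
\item $\B$ is the closure of a smooth bounded domain. It is invariant, together with its mass distribution, under rotations about the $x_3$-axis. It lies in $\{x_3\ge0\}$ and meets $\{x_3=0\}$ only at the origin. Near the origin it is given by $x_3\ge g(x')$, where $g(x')=|x'|^2/(2R)+O(|x'|^4)$ and $R>0$.
\item $\Omega$ coincides with $\{x_3>0\}$ in a neighborhood of $\B$.
\end{enumerate}
The basic example is a ball above a flat bottom. For a vertical motion $\B_t=\B+h(t)e_3$ and a fixed small $R_0>0$, the \emph{gap} is
\[
\G_t=\{|x'|<R_0,\ 0<x_3<H(t,x')\},\qquad H=h(t)+g(x').
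\]

\subsection{Literature review and main results}

The collision problem is well understood for several incompressible models. With viscosity and the no-slip condition, a disk or a ball does not reach a flat wall in finite time \cite{Hi,HT}. Contact becomes possible with rough boundaries \cite{GH} or with slip \cite{GHW}. For incompressible potential flow, collisions were established by Houot and Munnier \cite{HM} and by Munnier and Ramdani \cite{MR}. There the fluid is slaved to the body, and the problem reduces to an ordinary differential equation.

Much less is known for compressible fluids. Formal computations indicate that compressibility favors contact \cite{KS,BCC}. For the Navier--Stokes system, Jin, Ne\v casov\'a, Oschmann and Roy \cite{JNOR} proved collision for $\gamma>3$ and heavy bodies with a $C^{1,\alpha}$ tip, $\alpha<1/3$; see also the survey \cite{Os}. The inviscid system \eqref{eq:model} was studied by Li and Wiedemann \cite{LW}. They obtained dissipative measure-valued solutions and a weak-strong uniqueness theorem, both on time intervals on which the body keeps a fixed distance from the wall. This leaves open whether the body can reach the wall at all, or whether the compressed gas must stop it or form a shock first. We are not aware of an earlier result on this question.

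Our first theorem answers it for $1<\gamma<2$. This range contains the exponents $\gamma\le5/3$ of all ideal gases.

\begin{theorem}[Existence of Colliding Solutions]\label{thm:main}
Let $1<\gamma<2$, assume {\rm(G1)} and {\rm(G2)}, and let $M,V,m>0$ and $k\ge2$ be arbitrary. There exist $T,\delta>0$ and a solution of \eqref{eq:model} on $[0,T)$ with
\[
\B_t=\B+h(t)e_3,\qquad\omega=0,\qquad\inf\rho>0,
\]
which is of class $C^k$ up to the boundary. It is irrotational, axisymmetric near the body and at rest elsewhere, and it has the following properties.
\begin{enumerate}[\rm(1)]
\item The body hits the wall with speed $V$: we have $h>0$ on $[0,T)$ and, as $t\uparrow T$,
\[
h\to0,\qquad h'\to-V,\qquad Mh''\sim\frac{2\pi Rm^\gamma}{\gamma-1}\,h^{1-\gamma}.
\]
\item Outside the gap, $\rho$ and $u$ remain bounded. In the gap,
\[
\rho=\frac mH\bigl(1+O(H^\delta)\bigr),\qquad |u|\le C\bigl(1+H^{3/2-\gamma}\bigr).
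\]
\item The gas is trapped, in the sense that
\begin{equation}\label{eq:trap}
\int_0^T\|\nabla'u'(t)\|_{L^\infty(\G_t)}\dd t<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

The second theorem shows that the exponent $2$ is the threshold for this phenomenon.

\begin{theorem}[Sharpness of the Exponent]\label{thm:sharp}
Let $\gamma\ge2$ and assume {\rm(G1)} and {\rm(G2)}. Consider a $C^1$ solution of \eqref{eq:model} on $[0,T)$ with $\B_t=\B+h(t)e_3$, $\G_t\subset\F_t$ and $\inf\rho(0,\cdot)>0$. If it is axisymmetric in the gap and satisfies \eqref{eq:trap}, then $\inf_{[0,T)}h>0$.
\end{theorem}

\begin{remark}
The initial data in Theorem \ref{thm:main} are produced by the proof, and we make no claim about stability. We also leave open whether, for $\gamma\ge2$, there are collisions which violate \eqref{eq:trap}.
\end{remark}

The threshold has a simple explanation. Trapped gas has density of order $H^{-1}$ and sound speed of order $H^{-(\gamma-1)/2}$. In the remaining time, which is of order $H$, sound travels a distance $H^{(3-\gamma)/2}$. This is small compared with the width $H^{1/2}$ of the contact region exactly when $\gamma<2$.

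The proof has to deal with three difficulties. First, sound crosses the gap unboundedly often before the impact, and the compression amplifies it. We therefore solve the problem backward from the collision. Second, $h''$ is unbounded, so the \emph{whole} surface of the body emits a wave which is singular at time $T$. The state at time $T$ has to contain exactly this wave; otherwise the backward solution is not classical. Third, the wave acts back on the body, in a way which is nonlocal in time and loses derivatives.

Solving backward from a very accurate approximate solution is a classical idea in the study of blow-up \cite{Me,KST}. Removing errors one boundary face at a time, in classes of conormal functions, is in the spirit of Melrose \cite{Mel}. We also use the pressure as a Lagrangian, as in Luke \cite{Lu}, and the local existence scheme of Dafermos and Hrusa \cite{DH} and Koch \cite{Ko}.

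Section 2 contains the construction of the approximate solution. In Section 3 we correct it to an exact solution and prove both theorems. The local solvability used there is treated in the Appendix.

\section{Construction of Approximate Solutions}

\subsection{Potential Formulation}

System \eqref{eq:model} is reversible. It is also invariant under the scaling which multiplies velocities by $V$, time by $V^{-1}$, and $\rho$ and $M$ by $V^{2/(\gamma-1)}$. We may therefore take $V=1$ and reverse time. \emph{From now until Section \ref{sec:sharp}, contact occurs at $t=0$, we work for $t>0$, and $h(t)\approx t$.}

Write $\partial_0$ for the time derivative at fixed $x$. We look for a potential flow,
\[
u=\nabla\phi,\qquad c^2:=\gamma\rho^{\gamma-1}=-(\gamma-1)\bigl(\partial_0\phi+\tfrac12|\nabla\phi|^2\bigr).
\]
The momentum equation then holds, and $\partial_0\rho+\operatorname{div}(\rho u)=-\rho c^{-2}E(\phi)$, where
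\begin{equation}\label{eq:E}
E(\phi)=\partial_0^2\phi+2\nabla\phi\cdot\nabla\partial_0\phi+\nabla\phi\cdot\nabla^2\phi\,\nabla\phi-c^2\Delta\phi.
\end{equation}
Put $a=\gamma m^{\gamma-1}$. Fix $\alpha,\delta>0$ with
\[
\delta\le\frac{\gamma-1}4,\qquad\alpha+\delta<\frac{2-\gamma}2,
\]
such that none of $j\alpha$, $2j\delta$, $2(j\delta+2-\gamma)$, $j\ge1$, is an integer. Set $\delta_1=\min(\alpha,\delta)$. In the gap let $s=t+g(x')$, and extend $s$ to a positive function which is comparable to $1$ away from the origin.

\begin{proposition}[Approximate solution]\label{prop:app}
Let $N\in\mathbb N$ and let $\mathcal O$ be a neighborhood of $\B$. There exist $t_0,A>0$, a function $h$ on $(0,t_0]$, and an axisymmetric potential $\phi$ on $\{x_3\ge0\}\setminus(\B+h(t)e_3)$, both of class $C^{N+2}$, with the following properties.
\begin{enumerate}[\rm(i)]
\item $\partial_3\phi=0$ on $\{x_3=0\}$, and $\phi=-At$ outside $\mathcal O$. The residuals
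\[
E(\phi),\qquad(\nabla\phi-\dot he_3)\cdot n\big|_{\partial\B_t},\qquad M\ddot h+\int_{\partial\B_t}pn_3\dd S
\]
and their derivatives of order at most $N$ are $O(t^N)$.
\item For $j,|\mu|\le N+2$ we have $|\partial_t^j(h-t)|\le t^{1+\alpha+\delta-j}$ and $|\partial^\mu\phi|\le Ct^{-|\mu|}$. Moreover $c^2\simeq s^{1-\gamma}$, $|u|+2\le c/2$ and $|u|\le C(1+s^{3/2-\gamma})$. In the gap, $c^2=as^{1-\gamma}(1+O(s^\delta))$ and $|\nabla'u'|\le Ct^{\alpha-1}$.
\item For all space-time derivatives with $1\le|\mu|\le N$,
\begin{equation}\label{eq:sharpbound}
\frac{|\partial^\mu c^2|}{c^2}+\frac{|\partial^\mu u|}{c}\le C^*_\mu s^{-|\mu|}+Ct^{\delta_1-|\mu|}.
\end{equation}
\end{enumerate}
The constants $C_\mu^*$ do not depend on $N$.
\end{proposition}

\subsection{Weighted Classes}

We work first on the exterior of the uniformly moving body $\B+te_3$. All functions are axisymmetric and even in $x_3$, so the condition on the wall is automatic. We fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

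In the gap we use the coordinates $(t,y,\zeta)$ and the weights given by
\begin{gather*}
y=x',\qquad\zeta=\frac{x_3}s\in[-1,1],\\
\ell=s^{(\gamma+1)/2},\qquad r=t+\ell(1-\zeta^2),\qquad\lambda=\frac r{r+\ell}.
\end{gather*}
Here $\ell$ is the time sound needs to cross the gap. The weight $\lambda$ vanishes at the \emph{corner} $\{t=0\}\cap\partial\B$. The subscripts $t$ and $\zeta$ refer to these coordinates, so that
\begin{equation}\label{eq:euler}
\partial_0=\partial_t-\frac\zeta s\partial_\zeta,\qquad\partial_3=\frac1s\partial_\zeta,\qquad\nabla'=\nabla_y-\frac{\zeta\nabla g}s\partial_\zeta.
\end{equation}
We write $f\in S^{\sigma,\beta}$ if $f$ and its iterated derivatives along
\[
r\partial_t,\qquad\lambda\partial_\zeta,\qquad\sqrt s\,\nabla_y
\]
are $O(s^\sigma\lambda^\beta)$. We call $\sigma$ the contact index and $\beta$ the corner index, and we write $S^\sigma=S^{\sigma,0}$. Indices add under multiplication.

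Near the body we also use normal coordinates $(t,\theta,d)$, where $d$ is the distance to $\B+te_3$ and $\theta\in\partial\B$ is the foot point. In the gap $d\simeq s(1-\zeta^2)$. Where $\lambda$ is small, the fields above and the fields $r\partial_t$, $s\lambda\partial_d$, $\sqrt s\,\nabla_\theta$ are combinations of each other with coefficients in $S^0$. Away from the origin we define the classes by the latter fields, with $s\simeq\ell\simeq1$ and $r\simeq\lambda\simeq t+d$. Away from the body they consist of functions which are smooth up to $t=0$. We have
\begin{equation}\label{eq:weights}
t\le r\lesssim s\lambda,\qquad(t+d)^{3/2}\lesssim r,\qquad\lambda\lesssim(t+d)/\ell.
\end{equation}
By \eqref{eq:euler}, each derivative $\partial_0$ or $\nabla$ costs at most a factor $1/r$.

The class of interior residuals is $\cR^\sigma=S^{\sigma-\gamma,\alpha-1}$. The class $\cP^\sigma$ of potentials is defined by
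\[
\psi\in S^{\sigma+2-\gamma},\qquad\psi_t\in S^{\sigma+1-\gamma},\qquad\psi_\zeta\in S^{\sigma+1},\qquad
\psi_{tt},\ \frac{\psi_{t\zeta}}\ell,\ \frac{\psi_{\zeta\zeta}}{\ell^2}\in\cR^\sigma.
\]
Away from the origin this means that $\psi$ and its first derivatives are in $S^0$, and its second derivatives are in $S^{0,\alpha-1}$. The class $\cT^\sigma$ of boundary residuals consists of the functions $b$ on the body with $b\in S^\sigma$ and $\ell b_t\in S^{\sigma,\alpha-1}$.

For $\psi\in\cP^\sigma$, formula \eqref{eq:euler} gives
\begin{equation}\label{eq:first}
\partial_3\psi,\ \partial_0\psi-\psi_t\in S^\sigma,\qquad\nabla'\psi\in S^{\sigma+3/2-\gamma}.
\end{equation}
The second derivatives have corner index $\alpha-1$, and their contact indices are $\sigma$ plus the following numbers:
\begin{equation}\label{eq:second}
\begin{array}{c|c|c|c|c|c}
\partial_0^2\psi-\psi_{tt}&\partial_0\partial_3\psi&\partial_3^2\psi&\nabla'\partial_3\psi&\nabla'\partial_0\psi&\nabla'^2\psi\\ \hline
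\rule{0pt}{13pt}-\frac{\gamma+1}2&-\frac{\gamma+1}2&-1&-\frac12&\frac12-\gamma&1-\gamma
\end{array}
\end{equation}
Thus applying $\ell\partial_t$ or $\partial_\zeta$ to one of $\partial_0\psi$, $\partial_3\psi$, $\nabla'\psi$ preserves its contact index and gives corner index $\alpha-1$. Near the corner, each of these functions therefore differs from its value at the corner by a function of corner index $\alpha$.

Every term of \eqref{eq:E} contains exactly one second derivative. Inserting \eqref{eq:first} and \eqref{eq:second}, we find
\begin{equation}\label{eq:principal}
E(\phi)=\phi_{tt}+(\gamma-1)s^{-2}\phi_t\phi_{\zeta\zeta}+E_1(\phi).
\end{equation}
Here $E_1$ is a sum of multilinear forms which send $\cP^{\sigma_1}\times\dots\times\cP^{\sigma_i}$ to $\cR^{\sigma_1+\dots+\sigma_i+\delta}$. Indeed, the gain in the contact index is
\begin{itemize}
\item $(\gamma-1)/2$ for $\partial_0^2\phi-\phi_{tt}$ and for $\partial_3\phi\,\partial_0\partial_3\phi$;
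\item $2-\gamma$ for $\nabla'\phi\cdot\nabla'\partial_0\phi$ and for $c^2\Delta'\phi$;
\item at least $\min(\gamma-1,2-\gamma)$ for the cubic terms and for $(c^2+(\gamma-1)\phi_t)\partial_3^2\phi$.
\end{itemize}

The true height of the body will be $h=t+\kappa(t)$. We call $\kappa$ \emph{admissible} if
\begin{equation}\label{eq:adm}
|(t\partial_t)^j\kappa|\le t^{1+\alpha+\delta}\qquad\text{on }(0,1]
\end{equation}
for all $j$ up to an order specified later. Fix a large integer $N_0$. We replace the boundary condition by its Taylor expansion about $\partial\B+te_3$:
\[
B(\phi)=(1+\dot\kappa)n_3-\sum_{j=0}^{N_0}\frac{\kappa^j}{j!}\,n\cdot\partial_3^j\nabla\phi .
\]
On the body, $\kappa/(s\lambda)\in S^{\delta,\alpha}$ by \eqref{eq:weights}. Hence the terms with $j\ge1$ gain $\delta$ in the contact index and $\alpha$ in the corner index. Also $\dot\kappa\in S^{\delta,\alpha}\subset\cT^\delta$.

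The leading profile is
\[
\phi^0=-\frac{a\,s^{2-\gamma}}{(\gamma-1)(2-\gamma)}+\frac{s\zeta^2}2\in\cP^0.
\]
It describes uniform vertical compression with $c^2\approx as^{1-\gamma}$. By \eqref{eq:principal},
\begin{equation}\label{eq:start}
E(\phi^0)\in\cR^\delta,\qquad B(\phi^0)\in\cT^\delta.
\end{equation}
If $\phi-\phi^0\in\cP^\delta$ and $\psi\in\cP^\sigma$ with $\sigma\ge\delta$, then
\begin{equation}\label{eq:lin}
\begin{aligned}
E(\phi+\psi)-E(\phi)-L\psi&\in\cR^{\sigma+\delta},\qquad L=\partial_t^2+\frac{\gamma-1}s\partial_t-\frac a{\ell^2}\partial_\zeta^2,\\
B(\phi+\psi)-B(\phi)-s^{-1}\psi_\zeta|_{\zeta=1}&\in\cT^{\sigma+\delta}.
\end{aligned}
\end{equation}

\subsection{The Model Problems}

In the lemmas of this subsection the solution is linear in the data. A bound on $K$ derivatives of the solution requires $K+K'$ derivatives of the data, with $K'$ independent of $K$.

\begin{lemma}\label{lem:int}
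{\rm(a)} Let $\sigma>0$ and $2\sigma\notin\mathbb N$. Suppose that $f(t,y)$ vanishes for large $s$, and that $f$ and its derivatives along $(t+\ell)\partial_t$ and $\sqrt s\,\nabla_y$ are $O(s^{\sigma-1})$. Then $f=Z_t$, where $Z$ satisfies the same bounds with $s^\sigma$.

{\rm(b)} Let $\beta>0$ and $\beta\notin\mathbb N$. Suppose that $f$ has bounded support in the quadrant $\tau,\xi\ge0$ and $|\partial^\mu f|\lesssim(\tau+\xi)^{\beta-1-|\mu|}$. Then $f=(\partial_\tau+\partial_\xi)Z$ with $|\partial^\mu Z|\lesssim(\tau+\xi)^{\beta-|\mu|}$.
\end{lemma}

\begin{proof}
(a) Write $f=\sum f_j$, with $f_j$ supported where $s\simeq2^{-j}$. The function $m_j(y)=\int_0^\infty f_j\dd t$ satisfies $|\nabla^im_j|\lesssim2^{-j(\sigma-i/2)}$. Let $P_j$ be its Taylor polynomial at $0$ of degree less than $2\sigma$, and set
\[
Z=\sum_j\Bigl(P_j(y)-\int_t^\infty f_j\dd t'\Bigr).
\]
Only the $y$-derivatives of $Z$ need to be estimated. Recall that $|y|^2\lesssim s$.

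For $2^{-j}\lesssim s$, the integral contributes only when $2^{-j}\simeq s$. Moreover
\[
|\nabla^iP_j|\lesssim\sum_{i\le i'<2\sigma}2^{-j(\sigma-i'/2)}|y|^{i'-i}.
\]
For $2^{-j}\gg s$, the $j$th term equals $P_j-m_j$. Its $i$th derivative is $O(2^{-j(\sigma-i'/2)}|y|^{i'-i})$, where $i'$ is the least integer with $i'>2\sigma$ and $i'\ge i$. In both ranges the sum over $j$ is geometric and is $O(s^{\sigma-i/2})$.

(b) Use the same argument with $s=\tau+\xi$, $y=\tau-\xi$ and Taylor polynomials of degree less than $\beta$.
\end{proof}

\begin{lemma}\label{lem:strip}
Let $F(\tau,\zeta)$, even in $\zeta\in[-1,1]$, and $b(\tau)$ vanish for $\tau\ge\tau_1$. Put $\hat r=\tau+1-|\zeta|$. Assume that
\[
|\partial^\mu F|\lesssim\hat r^{\alpha-1-|\mu|},\qquad|b|\lesssim1,\qquad|b^{(i)}|\lesssim\tau^{\alpha-i}\quad(i\ge1)
\]
for $0<\tau\le2$, and that $|\partial_\tau^i\partial_\zeta^jF|+|b^{(i)}|\lesssim\tau^{-4-i}$ for $\tau\ge1$. Then the problem
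\[
\psi_{\tau\tau}-\psi_{\zeta\zeta}=F,\qquad\psi_\zeta|_{\zeta=1}=b
\]
has an even solution which vanishes for $\tau\ge\tau_1$. This solution and its first derivatives are bounded. It satisfies $|\partial^\mu\psi|\lesssim\hat r^{1+\alpha-|\mu|}$ for $|\mu|\ge2$ and $\tau\le2$, and $|\partial_\tau^i\partial_\zeta^j\psi|\lesssim\tau^{-2-i}$ for $\tau\ge1$. The constants do not depend on $\tau_1$.
\end{lemma}

\begin{proof}
Define
\begin{align*}
z(\tau)&=-\sum_{j\ge0}\Bigl(2b(\tau+2j)+\int_0^2F(\tau+2j+\eta,1-\eta)\dd\eta\Bigr),\\
Z(\tau,\zeta)&=z(\tau+\zeta+1)-\int_0^{\zeta+1}F(\tau+\eta,\zeta-\eta)\dd\eta.
\end{align*}
Then $Z_\tau-Z_\zeta=F$ and $Z(\tau,1)-Z(\tau,-1)=2b$. The solution is determined by $\psi_\tau\pm\psi_\zeta=Z(\tau,\pm\zeta)$ and $\psi=0$ for $\tau\ge\tau_1$.

Along a path of integration, $\hat r$ increases at rate $2$ while $\zeta>0$. It is then constant on a segment of length at most $\hat r$. Hence, for $\tau\le2$, $Z$ is bounded and $|\partial_\tau^iZ|\lesssim\hat r^{\alpha-i}$ for $i\ge1$. For $\tau\ge1$ the formulas give $|\partial_\tau^iZ|\lesssim\tau^{-3-i}$. The remaining derivatives follow from $Z_\zeta=Z_\tau-F$.
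\end{proof}

\begin{lemma}[Solution in the gap]\label{lem:gap}
Let $s_1>0$ be small and let $\sigma$ be a positive multiple of $\delta$. Given $f\in\cR^\sigma$ and $b\in\cT^\sigma$ on $\{s<s_1\}$, there is $\psi\in\cP^\sigma$ with
\[
L\psi-f\in\cR^{\sigma+\delta},\qquad s^{-1}\psi_\zeta|_{\zeta=1}-b\in\cT^{\sigma+\delta}.
\]
\end{lemma}

\begin{proof}
Errors supported where $s\simeq s_1$ have arbitrary contact index, so we may insert cut-offs there freely. Put
\[
\ell_0=g^{(\gamma+1)/2},\qquad\nu=\frac{\gamma+3}4\in\Bigl(1,\frac{\gamma+1}2\Bigr),\qquad\chi_1=\chi(t/\ell_0),\qquad\chi_2=\chi(t/g^\nu).
\]
Both cut-offs belong to $S^0$. On the set $\{t\ge\ell_0\}$ we have $\ell\lesssim t\simeq r$ and $\lambda\simeq1$. The solution is a sum of four terms.

\emph{The boundary data for $t\ge\ell_0$.} Let $\psi^1=\frac12s\zeta^2(1-\chi_1)b\in\cP^\sigma$. Then $(1-\chi_1)f-L\psi^1$ belongs to $S^{\sigma-\gamma}$ and is supported in $\{t\ge\ell_0\}$. Write it as $\bar f+f^\sharp$, where $\bar f$ is its mean in $\zeta$.

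\emph{The mean.} For functions independent of $\zeta$, the equation $L\psi^2=\bar f$ reads
\[
(s^{\gamma-1}\psi^2_t)_t=s^{\gamma-1}\bar f.
\]
We apply Lemma \ref{lem:int}(a) twice, with the exponents $\sigma$ and $\sigma+2-\gamma$. This gives $\psi^2\in\cP^\sigma$.

\emph{The oscillating part for $t\ge g^\nu$.} Let $\Gamma$ be the inverse of $\partial_\zeta^2$ with Neumann conditions on even functions of mean zero. Set
\[
\psi^3=-a^{-1}\ell^2\,\Gamma\bigl[(1-\chi_2)f^\sharp\bigr]\in\cP^\sigma.
\]
The time derivatives in $L\psi^3$ are smaller than $f^\sharp$ by a factor $(\ell/t)^2$. On the support we have $t\gtrsim s^\nu$, so this factor is $O(s^{(\gamma-1)/2})$.

\emph{The region $t\le2g^\nu$.} It remains to treat the source $\chi_1f+\chi_2f^\sharp$ and the boundary data $\chi_1b$. Here $s\simeq g$ and $\ell/\ell_0-1\in S^{(\gamma-1)/4}$. Moreover $s^{-1}\psi_t$ gains $(\gamma-1)/2$ whenever $\psi_t\in\ell^{-1}S^{\sigma+1}$. We may therefore replace $L$ by $a\ell_0^{-2}(\partial_\tau^2-\partial_\zeta^2)$, where $\tau=\sqrt a\,t/\ell_0$.

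Put $F_1=a^{-1}\ell_0^2\chi_1f$ and $F_2=a^{-1}\ell_0^2\chi_2f^\sharp$. These functions, and $s\chi_1b$, have contact index $\sigma+1$. We have
\[
(\partial_\tau^2-\partial_\zeta^2)\bigl(-\Gamma F_2-\Gamma^2\partial_\tau^2F_2\bigr)=F_2-\Gamma^2\partial_\tau^4F_2.
\]
After division by $g^{\sigma+1}$, the remaining source $F_1+\Gamma^2\partial_\tau^4F_2$ and the data $s\chi_1b$ satisfy the hypotheses of Lemma \ref{lem:strip}, uniformly in $y$. Let $\psi^4$ be the sum of $-\Gamma F_2-\Gamma^2\partial_\tau^2F_2$ and the solution given by that lemma.

The field $\sqrt g\,\nabla_y$ at fixed $\tau$ commutes with this construction. It differs from the same field at fixed $t$ by an $S^0$ multiple of $t\partial_t$. Hence $\psi^4\in\cP^\sigma$ and $\psi^4_t\in\ell^{-1}S^{\sigma+1}$. The sum $\psi=\psi^1+\dots+\psi^4$ has the required properties.
\end{proof}

\subsection{Proof of Proposition \ref{prop:app}}

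We choose the parameters in the following order. First $N_0$ is large depending on $N$. Then $\beta_1\in\alpha\mathbb N$ is large depending on $N$ and $N_0$, and $\sigma_1\in\delta\mathbb N$ satisfies $\sigma_1\ge2\beta_1$. Then $K$ is large, and finally $t_0$ is small. All corrections below are supported in $\mathcal O$.

In Steps 1--3 the admissible function $\kappa$ is given. These steps consist of finitely many operations, each of which loses a bounded number of derivatives. Hence there is $K_0$, \emph{independent of $K$}, with the following property. If \eqref{eq:adm} holds for $j\le K+K_0$, then all the bounds in these steps hold for up to $K$ vector fields, uniformly in $\kappa$.

\smallskip
\textbf{Step 1: The contact point.}
Start from \eqref{eq:start}, and apply Lemma \ref{lem:gap} repeatedly with $f=-E(\phi)$ and $b=-B(\phi)$. By \eqref{eq:lin}, each application gains $\delta$. We obtain $\phi$ on $\{s<s_1\}$ with
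\[
\phi-\phi^0\in\cP^\delta,\qquad E(\phi)\in\cR^{\sigma_1},\qquad B(\phi)\in\cT^{\sigma_1}.
\]

\smallskip
\textbf{Step 2: Extension to the whole domain.}
Restrict to small times, multiply $\phi$ by a cut-off in $y$ equal to $1$ near $y=0$, and extend it by zero. The residuals stay in $\cR^{\sigma_1}$ and $\cT^{\sigma_1}$, now along the whole body.

Let $g_*(\theta)$ be the value of $s$ at the corner, and let $b_0(\theta)=B(\phi)|_{t=0}$. For a small fixed $\epsilon>0$ add the function
\[
b_0(\theta)\,d\;\chi\Bigl(\epsilon^{-1}\bigl(t\,g_*^{-(\gamma+1)/2}+d/g_*\bigr)\Bigr)\in\cP^{\sigma_1}.
\]
Now $B(\phi)$ vanishes at $t=0$. By the definition of $\cT^{\sigma_1}$, this implies $B(\phi)\in S^{\sigma_1,\alpha}$.

By \eqref{eq:first}, near the origin we have $c^2=as^{1-\gamma}(1+O(s^\delta))$ and $|u|+2=o(c)$. Add $-At\,(1-\chi(|x|/R_1))$, first choosing $R_1$ small and then $A$ large. For $t\le t_1$, with $t_1$ small, we obtain
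\begin{equation}\label{eq:sub}
c^2\simeq s^{1-\gamma},\qquad|u|+2\le c/4
\end{equation}
everywhere. This term changes nothing near the origin, and it does not change $B(\phi)|_{t=0}$.

\smallskip
\textbf{Step 3: The corner.}
Suppose that for some positive multiple $\beta$ of $\alpha$,
\begin{equation}\label{eq:cornerind}
E(\phi)\in S^{\sigma_1-\gamma,\beta-1},\qquad B(\phi)\in S^{\sigma_1,\beta}.
\end{equation}
This holds for $\beta=\alpha$, and we show how to replace $\beta$ by $\beta+\alpha$.

We use normal coordinates. Let $c_*(\theta)$ be the value of $c$ at the corner, and let $U=\nabla\phi-e_3$. Then $\partial_0+u\cdot\nabla=\partial_t+U\cdot\nabla$. Since $B(\phi)$ vanishes at $t=0$, the normal component $U_d$ vanishes at the corner. By the observation after \eqref{eq:second},
\[
U\in S^{(1-\gamma)/2},\qquad U_d\in S^{(1-\gamma)/2,\alpha},\qquad c^2-c_*^2\in S^{1-\gamma,\alpha}.
\]
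Let $\psi\in S^{\sigma_1+1,\beta+1}$ be supported near the corner, so that $\psi\in\cP^{\sigma_1}$. We claim that
\begin{equation}\label{eq:cornerlin}
\begin{aligned}
E(\phi+\psi)-E(\phi)-(\partial_t^2-c_*^2\partial_d^2)\psi&\in S^{\sigma_1-\gamma,\beta+\alpha-1},\\
B(\phi+\psi)-B(\phi)+\partial_d\psi&\in S^{\sigma_1,\beta+\alpha}.
\end{aligned}
\end{equation}
The contact indices are as in \eqref{eq:principal}. As for the corner index, the terms of $E(\phi+\psi)-E(\phi)$ are of three kinds.
\begin{itemize}
\item A first derivative of $\psi$, of index $\beta$, multiplies a second derivative of $\phi+\psi$, of index $\alpha-1$.
\item A second derivative of $\psi$ involves $\nabla_\theta$. It then has index at least $\beta$.
\item One of $\partial_t^2\psi$, $\partial_t\partial_d\psi$, $\partial_d^2\psi$ occurs. Freezing its coefficient at the corner gains $\alpha$.
\end{itemize}
This proves the first line of \eqref{eq:cornerlin}. The second follows from $\kappa/(s\lambda)\in S^{\delta,\alpha}$.

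It remains to solve the frozen problem. In the variables $\tau=c_*t/g_*$ and $\xi=d/g_*$ we have $\lambda\simeq\tau+\xi$ near the corner. After cutting off the data, the problem reads
\[
\psi_{\tau\tau}-\psi_{\xi\xi}=F\in S^{\sigma_1+1,\beta-1},\qquad\psi_\xi|_{\xi=0}=b\in S^{\sigma_1+1,\beta}.
\]
Let $Z_-$ solve $(\partial_\tau+\partial_\xi)Z_-=F$, as in Lemma \ref{lem:int}(b), and set
\[
Z_+(\tau,\xi)=Z_-(\tau+\xi,0)+2b(\tau+\xi)-\int_0^\xi F(\tau+\eta,\xi-\eta)\dd\eta.
\]
Then $(\partial_\tau-\partial_\xi)Z_+=F$, and both $Z_\pm$ lie in $S^{\sigma_1+1,\beta}$. As in Lemma \ref{lem:gap}, derivatives in $\theta$ are taken at fixed $(\tau,\xi)$. The relations $\psi_\tau\pm\psi_\xi=Z_\pm$ and $\psi(0,0)=0$ define a solution $\psi\in S^{\sigma_1+1,\beta+1}$. We cut it off to $\tau+\xi\le\epsilon$. The errors created by the cut-offs have arbitrary corner index.

The first derivatives of $\psi$ vanish at the corner, so $c_*$ and $U_d$ keep their values there. Repeating the argument, we reach \eqref{eq:cornerind} with $\beta=\beta_1$. Finally, multiply the sum of these corrections by $\chi(\lambda/\lambda_0)$. For $\lambda_0$ small, \eqref{eq:sub} persists with $c/3$ in place of $c/4$. We denote the result by $\phi[\kappa]$.

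\smallskip
\textbf{Step 4: Newton's law.}
For $\phi=\phi[\kappa]$ we have $p\in S^{-\gamma}$. Define the force
\[
\mathsf F[\kappa](t)=-\int_{\partial\B+te_3}\sum_{j=0}^{N_0}\frac{\kappa^j}{j!}\,\partial_3^jp\;n_3\dd S.
\]
On the body $r=t$, and $\int s^{-\gamma}\dd S\lesssim t^{1-\gamma}$. Hence
\begin{equation}\label{eq:force}
|(t\partial_t)^j\mathsf F[\kappa]|\le C\,t^{1-\gamma}\qquad(j\le K,\ t\le t_1),
\end{equation}
uniformly in $\kappa$. We wish to solve $M\ddot\kappa=\mathsf F[\kappa]$, but $\mathsf F$ loses $K_0$ derivatives. Since an error $O(t^N)$ is acceptable, we can trade these derivatives for a small power of $t$.

Put $b_*=\gamma-1+(2-\gamma)/4$ and $\varepsilon=(2-\gamma)/(4K_0)$. Let $\mathcal K$ be the set of functions $w\in W^{K,\infty}_{\rm loc}(0,\infty)$ which vanish for $t\ge2t_0$ and satisfy
\[
|(t\partial_t)^jw|\le t^{-b_*}\qquad(j\le K).
\]
This set is convex, and it is compact for locally uniform convergence. Choose $\Theta\in C_c^\infty(0,1)$ with integral $1$ and vanishing moments of orders $1,\dots,K$, and set
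\[
\mathcal Sw(t)=\int w(t+t^{1+\varepsilon}\eta)\,\Theta(\eta)\dd\eta.
\]
Placing the derivatives beyond the $K$th on the kernel, and using Taylor's formula, we get for $w\in\mathcal K$
\begin{align}
|(t\partial_t)^j\mathcal Sw|&\le C\,t^{-b_*-\varepsilon K_0}=C\,t^{-1+(2-\gamma)/2}&&(j\le K+K_0),\label{eq:S1}\\
|(t\partial_t)^j(\mathcal Sw-w)|&\le C\,t^{-b_*+\varepsilon(K-j)}&&(j\le K).\label{eq:S2}
\end{align}
Let $\kappa_w(t)=\int_0^t(t-t')\,\mathcal Sw(t')\dd t'$. The function $\mathcal Sw$ vanishes for $t\ge2t_0$, and $\alpha+\delta<(2-\gamma)/2$. By \eqref{eq:S1}, $\kappa_w$ is therefore admissible if $t_0$ is small.

Since $b_*>\gamma-1$, estimate \eqref{eq:force} shows that for small $t_0$ the map
\[
w\longmapsto M^{-1}\chi(t/t_0)\,\mathsf F[\kappa_w]
\]
sends $\mathcal K$ into itself. It is continuous. Indeed, under the uniform bounds already proved, each operation in Steps 1--3 preserves locally uniform convergence. For sums and integrals this follows from dominated convergence, for derivatives from interpolation, and for values at the corner from the uniform H\"older bounds.

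The Schauder--Tychonoff theorem gives a fixed point $w$. With $\kappa=\kappa_w$ we have
\[
M\ddot\kappa-\mathsf F[\kappa]=M(\mathcal Sw-w)\qquad\text{on }(0,t_0].
\]
Since $\varepsilon$ does not depend on $K$, estimate \eqref{eq:S2} shows that the right-hand side and its first $N$ derivatives are $O(t^N)$ when $K$ is large. We fix this $\kappa$, and set $h=t+\kappa$ and $\phi=\phi[\kappa]$.

\smallskip
\textbf{Step 5: The residual at $t=0$ and the true domain.}
By \eqref{eq:weights}, \eqref{eq:cornerind} and $\sigma_1\ge2\beta_1$,
\begin{equation}\label{eq:flat}
|\partial^\mu E(\phi)|\lesssim(t+d)^{\beta_1-3-2|\mu|},
\end{equation}
and the same bound holds for the derivatives of $B(\phi)$. Thus the residual is small near the corner. It remains to make it small at the other points of $\{t=0\}$.

Let $d_0(x)$ be a regularized distance to $\B$ and its mirror image. Since $\partial_0^2\phi$ has coefficient $1$ in \eqref{eq:E}, we can determine $\psi_2(x),\dots,\psi_{2N+3}(x)$ recursively so that
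\[
\psi=\chi(8t/d_0)\sum_{j=2}^{2N+3}\frac{t^j}{j!}\psi_j(x)
\]
makes $E(\phi+\psi)$ vanish to order $2N+1$ at $t=0$. Each $\psi_j$ is a polynomial in derivatives of $\phi$, of $E(\phi)$ and of the earlier $\psi_i$. Every term contains a factor of one of the last two kinds. By \eqref{eq:flat}, the derivatives of $\psi_j$ up to any fixed order are therefore $O(d_0^{\beta_1-C})$, where $C$ depends only on that order and on $N$.

Consequently the derivatives of $E(\phi+\psi)$ of order at most $2N+1$ are $O((t+d)^{\beta_1-C})$. Where $t\le d_0/8$, Taylor's formula in $t$ shows that those of order at most $N$ are $O(t^N)$. Elsewhere $d\lesssim t$, and the same conclusion holds because $\beta_1$ is large. The function $\psi$ vanishes near the body, so $B$ and $\mathsf F$ are unchanged. Its first derivatives are $O(t)$ and its higher derivatives are bounded. We replace $\phi$ by $\phi+\psi$.

The true boundary $\partial\B+he_3$ lies in the strip $|d|\le t^{1+\alpha}$. Extend $\phi$ to $d<0$ by its Taylor polynomial in $d$ of degree $N_0+2$. Each derivative costs at most $1/t$, so in the strip each order of a Taylor expansion gains $t^\alpha$. For $N_0$ large, it follows that $E(\phi)$ is $O(t^N)$ in the strip. It also follows that the true boundary residual and the true force differ from $-B(\phi)$ and $\mathsf F[\kappa]$ by $O(t^N)$. The same holds for $N$ derivatives, which proves (i). For the same reason, the pointwise bounds on $\phi$ extend to the strip.

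Part (ii) now follows from \eqref{eq:adm}, \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:sub}. For the last assertion in (ii), note that $s^{1-\gamma}\lambda^{\alpha-1}\lesssim t^{\alpha-1}$.

To prove (iii), observe that the profile $\phi^0$, which does not depend on $N$, contributes $C_\mu^*s^{-|\mu|}$. For a potential $\psi\in\cP^\delta$, table \eqref{eq:second} shows that $c^{-2}\partial_0^2\psi$, $c^{-1}\nabla\partial_0\psi$ and $c^{-1}\nabla^2\psi$ belong to $S^{\delta-1,\alpha-1}$. They are thus bounded by
\[
Cs^{\delta-1}\lambda^{\alpha-1}\le C(s\lambda)^{\delta_1-1}\le Ct^{\delta_1-1}.
\]
Each further derivative costs at most $1/t$. This proves \eqref{eq:sharpbound}. \qed

\section{Existence of Colliding Solutions}

\subsection{Change of Coordinates}

We first work in an auxiliary smooth bounded axisymmetric container $\Omega_*\subset\{x_3>0\}$, which coincides with the half-space in a large ball. Let $\F_*=\Omega_*\setminus(\B+e_3)$. In this section $y$ denotes a point of $\F_*$.

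Choose a smooth axisymmetric function $\Upsilon:\overline{\F_*}\to[0,1]$ which equals $1$ on the body and $0$ on $\partial\Omega_*$. We require that $\Upsilon=y_3/(1+g(y'))$ under the tip for small $|y'|$, and that $\partial_3\Upsilon$ is bounded above by a constant less than $1$ elsewhere. This is possible because, away from its tip, $\B+e_3$ lies at a height greater than $1$. For $0<h<1$, the map
\[
\Xi_h(y)=y+(h-1)\Upsilon(y)e_3
\]
is a diffeomorphism of $\F_*$ onto $\Omega_*\setminus(\B+he_3)$. Its Jacobian $J=1+(h-1)\partial_3\Upsilon$ is comparable to $s$ when $h\simeq t$. Put $W=\Upsilon e_3$. For a fixed function $\psi(y)$,
\begin{equation}\label{eq:dh}
\nabla_x\Upsilon=\frac{\nabla_y\Upsilon}J=O(s^{-1}),\qquad\partial_hJ=J\,\partial_{x_3}\Upsilon,\qquad\partial_h\nabla_x\psi=-\nabla_x\Upsilon\,\partial_{x_3}\psi.
\end{equation}
Below, $\nabla$ means $\nabla_x$, and dots and $\partial_t$ denote derivatives at fixed $y$.

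The unknown is $\q=(\varphi,h)$, where $\varphi=\phi\circ\Xi_h$ is axisymmetric. Set $u=\nabla\varphi$ and $U=u-\dot hW$. The enthalpy $c^2/(\gamma-1)$ equals $-\dot\varphi+\dot h\,W\cdot u-|u|^2/2$. Regarding $p$ as a function of the enthalpy, we define
\[
\mathcal L(\q,\dot\q)=\int_{\F_*}Jp\dd y+\frac M2\dot h^2,\qquad\cE(\q)=\frac{\mathrm d}{\mathrm dt}\mathcal L_{\dot\q}-\mathcal L_\q .
\]
For a test function $v=(\psi,\eta)$, write $\tilde\psi=\psi-\eta\,W\cdot u$. The part $\eta\,(W\cdot u,1)$ of $v$ moves the body while leaving $\phi$ fixed. Therefore
\begin{equation}\label{eq:EL}
\langle\cE(\q),v\rangle=\int_{\F_t}\frac\rho{c^2}E(\phi)\tilde\psi\dd x-\int_{\partial\F_t}\rho\,(U\cdot n)\tilde\psi\dd S+\eta\Bigl(M\ddot h+\int_{\partial\B_t}pn_3\dd S\Bigr).
\end{equation}
The horizontal force and the torque vanish by symmetry. Hence $\cE(\q)=0$ is equivalent to \eqref{eq:model} for such flows.

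The linearization of $\cE$ at $\q$ is
\begin{equation}\label{eq:L}
\langle\mathbf L(\q)v,v'\rangle=\frac{\mathrm d}{\mathrm dt}\bigl[\mathsf M(\dot v,v')+\mathsf G(v,v')\bigr]-\mathsf G(v',\dot v)+\mathsf K(v,v'),
\end{equation}
where $\mathsf M=\mathcal L_{\dot\q\dot\q}$, $\mathsf G=\mathcal L_{\q\dot\q}$ and $\mathsf K=-\mathcal L_{\q\q}$. Explicitly,
\begin{align*}
\mathsf M(v,v')&=\int\frac\rho{c^2}\tilde\psi\tilde\psi'\dd x+M\eta\eta',\\
\mathsf G(v,v')&=\int\Bigl(\frac\rho{c^2}(U\cdot\nabla\psi)\tilde\psi'+\rho\,\eta'\,W\cdot\nabla\psi\Bigr)\mathrm dx+\mathsf G_1(v,v'),\\
\mathsf K(v,v')&=\int\rho\Bigl(\nabla\psi\cdot\nabla\psi'-\frac{(U\cdot\nabla\psi)(U\cdot\nabla\psi')}{c^2}\Bigr)\mathrm dx+\mathsf K_1(v,v').
\end{align*}
The forms $\mathsf G_1$ and $\mathsf K_1$ collect the terms in which $h$ is varied. If $\mathbf L(\q)v=f$, testing with $\dot v$ gives
\begin{equation}\label{eq:energy}
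\frac12\frac{\mathrm d}{\mathrm dt}\bigl[\mathsf M(\dot v,\dot v)+\mathsf K(v,v)\bigr]=-\frac12\dot{\mathsf M}(\dot v,\dot v)+\frac12\dot{\mathsf K}(v,v)-\dot{\mathsf G}(v,\dot v)+\langle f,\dot v\rangle .
\end{equation}

Let $\q^a$ be the approximate solution of Proposition \ref{prop:app}. With the coefficients evaluated at $\q^a$, define the time-dependent norms
\[
\|v\|_{\mathcal H}^2=\mathsf M(v,v),\qquad\|v\|_{\mathcal V}^2=\int\rho|\nabla\psi|^2\dd x+t^{-2}\|v\|_{\mathcal H}^2.
\]
Fix $k\ge5$ and take $N\ge k+4$. We write $C^*$ for constants which may depend on $k$ but \emph{not on $N$}. The time $t_0$ may be decreased depending on $N$.

\begin{lemma}\label{lem:forms}
At $\q^a$, for $t\le t_0$ and $1\le i\le k+1$,
\begin{gather*}
|\partial_t^i\mathsf M(v,v')|\le C^*t^{-i}\|v\|_{\mathcal H}\|v'\|_{\mathcal H},\qquad|\partial_t^i\mathsf G(v,v')|\le C^*t^{-i}\|v\|_{\mathcal V}\|v'\|_{\mathcal H},\\
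|\partial_t^i\mathsf K(v,v')|\le C^*t^{-i}\|v\|_{\mathcal V}\|v'\|_{\mathcal V},\qquad\mathsf K(v,v)+t^{-2}\|v\|_{\mathcal H}^2\ge\tfrac12\|v\|_{\mathcal V}^2.
\end{gather*}
Moreover, for fixed $v$, the logarithmic derivatives of $\|v\|_{\mathcal H}$ and $\|v\|_{\mathcal V}$ are bounded by $C^*/t$.
\end{lemma}

\begin{proof}
We have $\partial_t=\partial_0+\dot h\,W\cdot\nabla$ and $\partial_tW=0$. Use \eqref{eq:sharpbound}, \eqref{eq:dh} and the bounds on $h$. They show that applying $\partial_t^i$ to $\rho$, $c$, $J$ or $\nabla\psi$ multiplies its size by at most
\[
t^{-i}\epsilon_*,\qquad\epsilon_*:=C^*t/s+Ct^{\delta_1}\le C^*.
\]
In the same way $|\partial_t^iu|+|\partial_t^iU|\le c\,t^{-i}\epsilon_*$. Since $|U|\le c/2$, this proves all the assertions for the terms which contain only $\tilde\psi$, $\nabla\psi$ and their primed versions.

Next consider the term $\rho\,\eta'W\cdot\nabla\psi$, and the terms in which $\partial_t$ falls on $W\cdot u$ inside $\tilde\psi$ or $\tilde\psi'$. By the Cauchy--Schwarz inequality they obey the stated bounds, with an additional factor $C(\int\rho\,\epsilon_*^2\dd x)^{1/2}$. This factor tends to $0$ with $t$, because $\rho\simeq s^{-1}$ and $\int\rho\,(t/s)^2\dd x=O(t)$.

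Finally, by \eqref{eq:dh} and $|u|+|U|+|W|\lesssim c$,
\begin{align*}
|\mathsf G_1|&\le C|\eta|\int\frac\rho s\bigl(|\tilde\psi'|+c|\eta'|\bigr)\dd x,\\
|\mathsf K_1|&\le C\int\Bigl(\frac{\rho c}s\bigl(|\eta||\nabla\psi'|+|\eta'||\nabla\psi|\bigr)+\frac{\rho c^2}{s^2}|\eta\eta'|\Bigr)\mathrm dx,
\end{align*}
and each time derivative costs at most $C/t$. We have $|\eta|\le Ct\|v\|_{\mathcal V}$ and
\[
t^2\int\frac{\rho c^2}{s^2}\dd x\le Ct^{2-\gamma}\longrightarrow0.
\]
Hence these terms satisfy the stated bounds with constants $o(1)$, also for $i=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (Energy analysis)}

For $t_*\in(0,t_0/2)$ we solve
\begin{equation}\label{eq:w}
\begin{gathered}
\cE(\q^a+w)-\cE(\q^a)=\mathbf f:=-\bigl(1-\chi(t/t_*)\bigr)\cE(\q^a),\\
w=0\quad\text{for }t\le t_*.
\end{gathered}
\end{equation}
Write $\q=\q^a+w$ and $w_j=\partial_t^jw$, and set
\[
e_j=\|w_{j+1}\|_{\mathcal H}+\|w_j\|_{\mathcal V},\qquad\cN=\|w\|_{H^k}+\sum_{j=1}^{k+1}\|w_j\|_{H^{k+1-j}}.
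\]
The Sobolev norms are taken on $\F_*$ and include the absolute value of the scalar component. By Lemma \ref{lem:local}, a solution exists as long as $\cN$ remains bounded and the flow remains uniformly subsonic, with $h$ and $\rho$ bounded below.

Each derivative of $\q^a$ and of $\Xi_h^{-1}$ costs a fixed power of $1/t$. The same is true of the comparison between weighted and unweighted norms. We denote by $\Lambda\geq1$ an exponent which absorbs all these losses. It depends on $k$ but not on $N$. Constants which depend on $N$ are absorbed in one more power of $1/t$.

Let $N'\ge5\Lambda+1$ be a large integer and take $N=2N'$. By \eqref{eq:EL} and Proposition \ref{prop:app}(i), the interior, boundary and scalar parts of $\mathbf f$ are $O(t^{N-\Lambda})$ together with $k+1$ derivatives, uniformly in $t_*$. We argue by continuity, on an interval $(0,t']$ on which
\begin{equation}\label{eq:boot}
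\cN(t)\le t^{N'-2\Lambda}.
\end{equation}
Put $Y=\sup_{t\le t'}t^{-N'}e_k(t)$. This is finite because $w=0$ near $t=0$.

\smallskip
\textbf{Step 1: Lower-order time derivatives.}
By the last assertion of Lemma \ref{lem:forms},
\[
e_j(t)\le\int_0^t(t/\tau)^{C^*}e_{j+1}(\tau)\dd\tau.
\]
If $N'\ge2C^*$, it follows that
\begin{equation}\label{eq:lower}
t^{j-k}e_j(t)\le\frac2{N'}\,Yt^{N'}\qquad(j<k).
\end{equation}

\smallskip
\textbf{Step 2: The top-order estimate.}
Differentiate \eqref{eq:w} $k$ times in $t$. Let $\mathbf L^{(i)}$ be the operator \eqref{eq:L} at $\q^a$ with its three forms differentiated $i$ times. Then
\[
\mathbf L(\q)w_k=\partial_t^k\mathbf f-\sum_{i=1}^k\binom ki\mathbf L^{(i)}w_{k-i}+\frac{\mathrm d}{\mathrm dt}Q_0+Q_1.
\]
The remainders $Q_0$ and $Q_1$ come from $\mathcal L_{\dot\q}$ and $\mathcal L_\q$. They are at least quadratic in $w$, and they contain at most $k-1$ time derivatives of $(w,\dot w,\nabla_yw)$. By Sobolev's inequality and \eqref{eq:boot},
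\[
\|\dot Q_0\|_{\mathcal H'}+\|Q_1\|_{\mathcal V'}+\|\dot Q_1\|_{\mathcal V'}\le t^{-\Lambda}\cN^2\le t^{N'+1}.
\]

Write the right-hand side of the equation as $f_0+f_1$. Here $f_0$ consists of $\dot Q_0$ and of the terms of $\mathbf L^{(i)}w_{k-i}$ which stand under $\mathrm d/\mathrm dt$ in \eqref{eq:L}. Lemma \ref{lem:forms} gives
\begin{align*}
\|f_0\|_{\mathcal H'}+\|\dot f_1\|_{\mathcal V'}&\le C^*\sum_{j\le k}t^{j-k-1}e_j+Ct^{N'+1},\\
\|f_1\|_{\mathcal V'}&\le C^*\sum_{j<k}t^{j-k}e_j+Ct^{N'+1}.
\end{align*}
By \eqref{eq:boot}, the forms at $\q$ and their first time derivatives satisfy the bounds of Lemma \ref{lem:forms} with slightly different constants.

Apply \eqref{eq:energy} to $v=w_k$ and integrate the term $\langle f_1,\dot v\rangle$ by parts in time. This yields
\[
e_k(t)^2\le C^*\bigl(t^{-2}e_{k-1}^2+\|f_1\|_{\mathcal V'}^2\bigr)+C^*\int_0^t\Bigl(\frac{e_k}\tau+\|f_0\|_{\mathcal H'}+\|\dot f_1\|_{\mathcal V'}\Bigr)e_k\dd\tau.
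\]
Together with \eqref{eq:lower}, we obtain
\[
Y^2\le\frac{C^*}{N'}Y^2+Ct_0^2(1+Y).
\]
Since $C^*$ does not depend on $N=2N'$, we can fix $N'\ge2C^*$ and then take $t_0$ so small that $Y\le1$.

\smallskip
\textbf{Step 3: Spatial derivatives.}
For $j\le k-1$, the $j$th time derivative of \eqref{eq:w} is an elliptic equation for the potential part of $w_j$, with a conormal boundary condition. Its principal part is that of $\mathsf K$. The inverse of the ellipticity constant and the norms of the coefficients are bounded by powers of $1/t$, and hence so is the constant in the elliptic estimate. For $2\le i\le\min(k,k+1-j)$ we get
\begin{align*}
\|w_j\|_{H^i}\le t^{-C^*}\Bigl(&\|w_{j+2}\|_{H^{i-2}}+\|w_{j+1}\|_{H^{i-1}}+\|w_j\|_{H^1}\\
&+\sum_{j'<j}\|w_{j'}\|_{H^i}+\cN^2+t^N\Bigr).
\end{align*}
We argue by induction on $i$ and, for each $i$, on $j$. With $\Lambda$ chosen to include the resulting power, this gives
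\[
\cN\le t^{-\Lambda}\Bigl(\sum_{j\le k}e_j+\cN^2+t^N\Bigr)\le Ct^{N'-\Lambda}.
\]
For small $t_0$ this improves \eqref{eq:boot}. Hence $w$ exists on $(0,t_0]$ and satisfies \eqref{eq:boot} there, uniformly in $t_*$.

\smallskip
\textbf{Step 4: Conclusion.}
Let $t_*\to0$. By compactness we obtain a solution of $\cE(\q^a+w)=0$ on $(0,t_0]$ which satisfies \eqref{eq:boot}. Its density and velocity are of class $C^{k-3}$, and $k$ is arbitrary. In the coordinates $y$, the quantities $h$, $\dot h$, $\rho$, $u$ and $\nabla u$ differ from their approximate values by $O(t)$. Proposition \ref{prop:app}(ii) therefore gives $\inf\rho>0$, the limits of $h$ and $\dot h$, and assertions (2) and (3). The asymptotics of $\ddot h$ follow from Newton's law, assertion (2) and
\[
\int_{|x'|<R_0}\Bigl(\frac m{h+g}\Bigr)^\gamma\mathrm dx'\sim\frac{2\pi Rm^\gamma}{\gamma-1}h^{1-\gamma}.
\]

It remains to pass from $\Omega_*$ to $\Omega$. Choose $\mathcal O$ so that both containers coincide with the half-space in a neighborhood of $\overline{\mathcal O}$. Outside $\mathcal O$ the sound speed and the velocity are bounded. There the solution tends uniformly to a constant state of rest as $t\to0$. By finite speed of propagation, it equals this state at distances greater than $Ct$ from $\mathcal O$. For small $t_0$ it therefore defines a solution in $\Omega$. Reversing time and undoing the scaling completes the proof. \qed

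\subsection{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We return to the original direction of time. Let $I$ be the integral in \eqref{eq:trap}. By axisymmetry, $u'=0$ on the axis, and so $|u'|\le|x'|\,\|\nabla'u'\|_{L^\infty(\G_t)}$ in the gap. For $\varrho<R_0$, the particles of the gap which start in $\{|x'|\le\varrho e^{-I}\}$ thus remain in $\{|x'|\le\varrho\}$. Conservation of mass gives
\[
\int_{\G_t\cap\{|x'|\le\varrho\}}\rho\dd x\ge c_0\varrho^2\qquad(0<\varrho<R_0,\ 0\le t<T)
\]
for some $c_0>0$.

The function $f=(h+|x'|^2)^{-1}$ is decreasing in $|x'|$. By the layer-cake formula, for small $h$,
\[
\int_{\G_t}\rho f\dd x\ge c_0\int_0^{R_0}\frac{2\varrho^3}{(h+\varrho^2)^2}\dd\varrho\ge\frac{c_0}2\log\frac1h.
\]
On the other hand, $\int_{\G_t}f^2\dd x\le C\log(1/h)$. The Cauchy--Schwarz inequality then yields
\[
\int_{\G_t}\rho^2\dd x\ge c_1\log\frac1h
\]
with $c_1>0$. Conservation of energy bounds $\int\rho^\gamma\dd x$, and hence also $\int\rho^2\dd x$, since $\gamma\ge2$. Therefore $h$ is bounded away from zero. \qed

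\appendix
\section{Local solvability}

\begin{lemma}\label{lem:local}
Problem \eqref{eq:w} has a solution with locally bounded $\cN$ on a maximal interval. This interval extends to $t_0$, provided that $\cN$ stays bounded, $h$ and $\rho$ stay bounded below, and $|U|\le\frac34c$.
\end{lemma}

\begin{proof}
Since $t\ge t_*>0$, the domain does not degenerate and no weights are needed. We follow the scheme of \cite{DH,Ko}. The scalar unknown $h$ is simply one more component in the spaces $\mathcal H=L^2\times\mathbb R$ and $\mathcal V=H^1\times\mathbb R$.

Suppose that the solution is known up to a time $t'\ge t_*$. Differentiating \eqref{eq:w} in time gives
\[
\mathbf L(\q)\dot\q=\partial_t\bigl(\cE(\q^a)+\mathbf f\bigr).
\]
Let $\bar\q$ be an extension of $\q$ to $[t',t'+\tau]$ for which $\cN$ is at most $D$. We solve the linear equation $\mathbf L(\bar\q)v=\partial_t(\cE(\q^a)+\mathbf f)$, with $v=\dot\q$ for $t\le t'$, and set $\q=\q(t')+\int_{t'}^tv$.

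For small $\tau$, the form $\mathsf M$ is coercive on $\mathcal H$, and $\mathsf K$ is coercive on $\mathcal V$ up to a multiple of $\mathsf M$. Galerkin's method and \eqref{eq:energy} therefore give a unique weak solution. The same applies to the equations differentiated up to $k-1$ times in $t$. Their data at $t'$ are compatible, because they come from a solution.

As in Step 2 of Section 3.2, we obtain bounds on $\partial_t^jv$ in $\mathcal V$ and on $\partial_t^{j+1}v$ in $\mathcal H$ for $j\le k-1$. As in Step 3, elliptic regularity then bounds $\partial_t^jv$ in $H^{k-j}$. These estimates involve at most $k$ derivatives of the coefficients, of which at most $k-1$ are spatial. All of them are controlled by $D$. Derivatives of order exactly $k$ occur only under a time integral, and those of lower order differ from their values at $t'$ by $O(D\tau)$.

Hence, for $D$ large and then $\tau$ small, the map $\bar\q\mapsto\q$ preserves the bound $D$. By \eqref{eq:energy} applied to differences, it is a contraction for the norm $\sup_t(\|\ddot\q\|_{\mathcal H}+\|\dot\q\|_{\mathcal V})$. Its fixed point solves \eqref{eq:w} after an integration in time. The length $\tau$ depends only on the bounds listed in the lemma, which proves the continuation criterion.
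\end{proof}

\end{document}
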